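\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\UT}{\mathrm{UT}}
\DeclareMathOperator{\mar}{mar}
\DeclareMathOperator{\miss}{miss}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\Spl}{Sp}

\title{Second-order upper tails for arithmetic progressions via sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ count the $k$-term arithmetic progressions in the $p$-random subset of $\{1,\dots,N\}$. Fix $\delta>0$ and put $m=\sqrt\delta Np^{k/2}$ and $L=\log(1/p)$. Harel, Mousset, and Samotij proved that $-\log\Pr(X\ge(1+\delta)\E X)=(1+o(1))mL$ in the localised regime. We determine the next term throughout this regime: it is $-c_km/L-(k-1)L^2/(4\delta)$. We also describe the conditioned random set. For $k\ge4$, it contains all but $\Theta(m/L+L)$ terms of a progression of length $m$. For $k=3$, this is true when $m\gg\log N\log\log N$ and false when $m\ll\log N\log\log N$. The proofs rest on an optimal stability theorem for sets with nearly the maximal number of progressions, which solves a problem posed by the same authors.
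\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge3$. Let $R$ contain each element of $[N]=\{1,\dots,N\}$ independently with probability $p$, let $X$ count the $k$-term arithmetic progressions ($k$-APs) in $R$, and let $\mu=\E X$. For a fixed $\delta>0$, we study the upper tail event $\UT=\{X\ge(1+\delta)\mu\}$. One would like to know how likely this event is and what $R$ looks like when it occurs.

Janson and Ruci\'nski~\cite{JR} found $\log\Pr(\UT)$ up to a factor of order $\log(1/p)$, and Warnke~\cite{W} found its order of magnitude. Using the theory of nonlinear large deviations~\cite{CD,El}, Bhattacharya, Ganguly, Shao, and Zhao~\cite{BGSZ} obtained the leading constant when $p$ decays slowly enough. Harel, Mousset, and Samotij~\cite{HMS} then treated the entire \emph{localised regime}
\begin{equation}\label{range}
N^{-1}\log N\ll p^{k/2}\ll1,
\end{equation}
below which the tail is Poissonian. With $m=\sqrt\delta Np^{k/2}$ and $L=\log(1/p)$, their Theorem~1.3 states that
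\begin{equation}\label{first}
-\log\Pr(\UT)=(1+o(1))\,mL .
\end{equation}
Their later paper~\cite{HMS2} gives first-order asymptotics for deviations of other sizes.

The quantity $mL$ is the cost of forcing one progression of length $m$ into $R$, but \eqref{first} does not show that this is how $\UT$ occurs. The missing ingredient is a description of the sets with nearly the largest possible number of $k$-APs, which is posed as an open problem in~\cite[Section~10]{HMS}. We solve this problem and count these sets. This gives the next term in \eqref{first} and the structure of the conditioned set. To our knowledge, neither was known in any part of the range \eqref{range}.

\subsection{Beyond the leading term}

Put $r=k-1$ and $\tau(s)=s(s-r)/(2r)$, so that $[n]$ contains $\tau(n)+O(1)$ $k$-APs. Let $\Po(x)=(1+x)\log(1+x)-x$ and, minimising over real $s$, define
\begin{equation}\label{Xi}
\Xi=\min_{s\ge r}\Big\{sL+\mu\Po\big((\delta-\tau(s)/\mu)_+\big)\Big\}.
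\end{equation}
This is the cheapest way to share the excess between a planted progression and a Poisson fluctuation. An expression of this kind is proposed for the leading term in~\cite[Section~10]{HMS}.

\begin{theorem}\label{thm:rate}
For every $k\ge3$ there is a constant $c_k>0$ such that, for every fixed $\delta>0$ and all $p$ satisfying \eqref{range},
\[
-\log\Pr(\UT)=mL-(c_k+o(1))\frac mL-\Big(\frac{k-1}{4\delta}+o(1)\Big)L^2 .
\]
More precisely, $-\log\Pr(\UT)=\Xi-2\log N-(c_k+o(1))\,m/L+O(\log L)$.
\end{theorem}

The term $m/L$ arises because the planted progression frays over $\Theta(m/L)$ terms at each end, and can do so in exponentially many ways. The term $L^2$ arises because it pays to shorten the progression by $\Theta(L)$ terms and let the rest of $R$ supply the missing $k$-APs.

\subsection{The conditioned random set}

Write $A_k(S)$ for the number of $k$-APs in $S$. Intervals maximise $A_k$ among sets of a given size~\cite{AFKK,BGSZ,GS}. Green and Sisask~\cite{GS} showed that, for $k=3$, so do the sets
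\[
E(a,b)=\big(\Z\cap[-a,a]\big)\cup\big((\Z+\tfrac12)\cap[-b,b]\big),\qquad 0\le b\le a\text{ integers}.
\]
A \emph{model} is an affine image of some $E(a,b)$, where we require $b=0$ if $k\ge4$. Thus, for $k\ge4$, models are progressions. Let $\miss(R)$ be the minimum of $|P\setminus R|$ over all progressions $P\subseteq\Z$ with $\lceil m\rceil$ terms.

\begin{theorem}\label{thm:structure}
For all $k\ge3$ and $\delta>0$ there is a constant $C$ such that the following hold under \eqref{range}, conditionally on $\UT$.
\begin{enumerate}
\item[(i)] With probability $1-o(1)$, some model $E$ with $|E|\ge m$ satisfies $|E\setminus R|\le C(m/L+L)$.
\item[(ii)] If $k\ge4$, or if $k=3$ and $m\gg\log N\log\log N$, then with probability $1-o(1)$,
\[
C^{-1}(m/L+L)\le\miss(R)\le C(m/L+L).
\]
\item[(iii)] If $k=3$ and $m\ll\log N\log\log N$, then for every fixed $\eta>0$, the probability that $\miss(R)\le\eta m$ is at most $C\eta+o(1)$.
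\end{enumerate}
\end{theorem}

Note that $m/L+L=o(m)$. For $k=3$, all models of a given size are equally cheap to plant, so the choice between them is made at second order. There are more models that are not progressions, but a progression can fray in more ways. The second effect wins once $m\gg\log N\log\log N$.

\subsection{Sets with nearly the maximal number of progressions}

The exact maximisers of $A_k$ were classified in~\cite{GS} for $k=3$, and by \'Abrego, Fern\'andez-Merchant, Katz, and Kolesnikov~\cite{AFKK} for all $k$. We prove two results about near-maximisers.

\begin{theorem}\label{thm:stability}
Let $k\ge3$ and $t\ge1$. If a set $A$ of $n$ rationals satisfies $A_k(A)\ge A_k([n])-t$, then $|A\sd E|=O_k(\sqrt t)$ for some model $E$.
\end{theorem}

The sets $[n]\cup\{n+2j,\dots,n+3j\}$ show that the order $\sqrt t$ is optimal.

\begin{theorem}\label{thm:count}
For every $k\ge3$ there is a constant $\gamma_k\in(0,\infty)$ such that, whenever $1\ll t\ll n^2$, the number of $n$-element sets $S\subseteq[3n]$ with $A_k(S)\ge A_k([n])-t$ is $\exp\big((\gamma_k+o(1))\sqrt t+O(\log n)\big)$.
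\end{theorem}

The constant in Theorem~\ref{thm:rate} is $c_k=\gamma_k^2/(4k-4)$.

\subsection{Organisation of the paper}

Theorems~\ref{thm:stability} and~\ref{thm:count} are proved in Sections~\ref{sec:stab} and~\ref{sec:count}. Section~\ref{sec:tail} derives Theorems~\ref{thm:rate} and~\ref{thm:structure}, and Section~\ref{sec:end} records what remains open.

\subsection{Notation}

Sets and progressions consist of rationals, and a \emph{half-integer} is an element of $\Z+\frac12$. The \emph{distance} between two sets is the size of their symmetric difference. Implicit constants may depend on $k$ and $\delta$. We write $h$ for the binary entropy function, with natural logarithms. The \emph{degree} $\deg_S(x)$ is the number of $k$-APs in $S\cup\{x\}$ that contain $x$. Two points lie in at most $k^2$ common $k$-APs, so adding a point to $S$ changes each degree by at most $k^2$.

The \emph{deficit} of $S$ is $D(S)=\tau(|S|)-A_k(S)$. For a subset $A$ of a coset of $\Z$, let $T(A)$ count the $k$-APs of that coset that have both end terms in $A$ but are not contained in $A$. The end terms of a $k$-AP of integers can be any two distinct integers congruent modulo $r$. Hence, if $A\subseteq\Z$ has $n_i$ elements in the $i$th class modulo $r$, then $A_k(A)=\sum_i\binom{n_i}2-T(A)$, that is,
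\begin{equation}\label{classes}
D(A)=T(A)-\frac12\sum_{i=1}^r\big(n_i-|A|/r\big)^2 .
\end{equation}
In particular, $-r/8\le D([n])\le0$. Since intervals are maximisers, $D(S)\ge-r/8$ for every $S$.

\section{Stability for arithmetic progressions}\label{sec:stab}

We use the block decomposition of~\cite{AFKK} and a robust form of the reflection argument of~\cite{GS}. Composing two reflections gives many almost-periods, to which we apply Freiman's theorem~\cite{F}: if $|T+T|\le3|T|-4$, then $T$ lies in a progression with at most $|T+T|-|T|+1$ terms. Christ~\cite{Ch} used this theorem in a similar spirit for the Riesz--Sobolev inequality.

\subsection{Sets with many reflections}

\begin{lemma}\label{lem:reflect}
Let $A$ be a set of size $2n$ with lower half $A^-$ and upper half $A^+$, and let $\Delta$ be a positive integer. Call $u\in A^-$ \emph{good} if $2u-x\in A$ for all but at most $\Delta$ elements $x<u$ of $A$. Define good elements of $A^+$ likewise, using $x>u$. If all but at most $\Delta$ elements are good, then $A$ is within $O(\Delta)$ of an affine image of some $E(a,b)$.
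\end{lemma}

\begin{proof}
Let $K$ be a large absolute integer constant and let $s=K^2\Delta$. We may assume that $n\ge Ks$. The \emph{rank} $\rho(u)\in[n]$ is the position of $u$ in its half, counted from the middle. Translate so that $0$ is a good element of $A^+$ of rank at most $\Delta+1$.

Put $\|j\|=|A\setminus(A+j)|$, an even and subadditive function of $j$. A good $u$ satisfies $|A\setminus(2u-A)|\le2\rho(u)+2\Delta$. In particular, $|A\setminus(-A)|\le6\Delta$, and so
\begin{equation}\label{period}
\|2u\|=|(-A)\setminus(2u-A)|\le2\rho(u)+8\Delta\qquad\text{for every good }u.
\end{equation}

Let $T_y=\{j:\|j\|\le y\}$. By \eqref{period}, $|T_s|\ge s-10\Delta$. The set $T_{iy}$ contains the $i$-fold sumset of $T_y$, so $|T_{iy}|\ge i(|T_y|-1)$. Therefore, for every positive integer $y<2n$,
\[
4n^2=\sum_j(2n-\|j\|)=\sum_{z=0}^{2n-1}|T_z|\ge(|T_y|-1)\frac{(2n-y)^2}{2y}.
\]
Taking $y=4s$ gives $|T_{4s}|\le8.1s\le2.9^2|T_s|$. Hence one of $T=T_s$ and $T=T_{2s}$ satisfies $|T+T|\le2.9|T|$. As $T$ is symmetric and contains $0$, Freiman's theorem lets us dilate so that $T\subseteq\Z\cap[-\ell,\ell]$, where $2\ell+1\le1.9|T|+1=O(s)$. Then $T$ meets $T+j$ for every integer $j$ with $|j|\le s/11$, and so $\|j\|\le4s$ for these $j$. By subadditivity,
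\begin{equation}\label{shifts}
\|j\|=O(s)\qquad\text{for all integers }|j|\le\ell .
\end{equation}
By \eqref{period}, every good $u$ of rank at most $s/3$ has $2u\in T$, and thus lies in $\frac12\Z$.

Choose a good $u\in A^-$ with $K\Delta\le\rho(u)\le(K+1)\Delta$ and put $d=-2u\in T$. Counting the good elements of $[u,0)$ gives $d\ge(K-1)\Delta$. Split $A$ into \emph{runs}, that is, maximal progressions with difference $d$. There are $\|d\|\le3K\Delta$ runs, so $|A\cap[-d,d]|\le9K\Delta$, and all elements of $A\cap[-d,d]$ have rank at most $s/3$.

Reflecting in $u$ and then in $0$ shows that $x+d\in A$ for all but $2\Delta$ elements $x<-d$ of $A$. Reflecting in the other order shows that $x-d\in A$ for all but $2\Delta$ elements $x>d$. Hence all but $5\Delta$ runs meet $[-d,d]$ in a good element. Let $A'\subseteq\frac12\Z$ be the union of the runs that do.

A \emph{cell} is the intersection of a coset of $\Z$ with an interval $[id,(i+1)d)$, where $i\in\Z$. It has $d$ points and meets each run at most once. Let $U$ be the union of the cells $Q$ with $|A'\cap Q|\ge d/2$. Every other cell has $|Q\setminus A|\ge d/2-5\Delta\ge d/3$. By \eqref{shifts},
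\[
\frac d3|A\sd U|\le\sum_Q|A\cap Q|\,|Q\setminus A|\le\sum_{j\in\Z,\,|j|<d}\|j\|=O(ds),
\]
so $|A\sd U|=O(s)$. Since all runs of $A'$ meet $[-d,d]$, the numbers $|A'\cap Q|$ do not increase as $Q$ moves away from this interval within a coset. So, up to $O(s)$ points, $U$ meets each of $\Z$ and $\Z+\frac12$ in an interval around $0$. As $|A\setminus(-A)|\le6\Delta$, both intervals are symmetric up to $O(s)$. After translating by $\frac12$ if necessary, $A$ is within $O(s)$ of some $E(a,b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}

Let $\Delta=\lceil\sqrt t\,\rceil$. We may assume that $n/\Delta$ is large. Split $A$ into blocks $B_1<\dots<B_r$ whose sizes differ by at most one. Given a $k$-AP $x_0<\dots<x_r$ in $A$, the least $j\ge1$ with $x_j\in B_1\cup\dots\cup B_j$ satisfies $x_{j-1},x_j\in B_j$. This pair determines the $k$-AP, and $\sum_j\binom{|B_j|}2=A_k([n])$. So, with at most $\Delta^2$ exceptions in total, each pair in $B_j$ forms the terms $x_{j-1},x_j$ of a $k$-AP in $A$.

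Fix $j<r$. It follows that $B_j\cup B_{j+1}$ satisfies the hypothesis of Lemma~\ref{lem:reflect}, except that the halves may differ in size by one and the reflected points are only known to lie in $A$. Choose a $v$ that is good in this weaker sense among the first $\Delta+1$ elements of $B_{j+1}$, and let $z=2v-\max B_{j+1}$. Then $|A\cap[z,v)|\ge|B_{j+1}|-2\Delta-1$, so only $O(\Delta)$ elements of $B_j$ are smaller than $z$. If $x,u\in B_j$ and $z\le x<u$, then $u<2u-x<\max B_{j+1}$, so $2u-x\in A$ implies $2u-x\in B_j\cup B_{j+1}$. The same argument applies from the other side.

After deleting at most one point, we may thus apply the lemma with $O(\Delta)$ in place of $\Delta$. We find that $B_j$ and $B_{j+1}$ are within $O(\Delta)$ of the left and right halves of an affine image $E_j$ of some $E(a,b)$. This settles the case $k=3$.

Let $k\ge4$. In the left half of $E_j$, gaps of some length $2g$ are followed by gaps of length $g$, and in the right half the order is reversed. Since $r\ge3$, either $B_j$ is also close to the right half of $E_{j-1}$, or $B_{j+1}$ is also close to the left half of $E_{j+1}$. Sets at distance $O(\Delta)$ share all but $O(\Delta)$ of their gaps, so one of the two lengths occurs only $O(\Delta)$ times in $E_j$. Hence each $B_j\cup B_{j+1}$ is within $O(\Delta)$ of a progression $P_j$. The progressions $P_j$ and $P_{j+1}$ share a gap in $B_{j+1}$, so $\bigcup_jP_j$ is a progression. It is within $O(\Delta)$ of $A$.\qed

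\section{Counting near-maximisers}\label{sec:count}

Let $\cS(W,n,t)$ be the family of $n$-element sets $S\subseteq W$ with $D(S)\le t$. In this section, $t\ge1$ and $|W|\le Cn$ for a constant $C$, on which implicit constants may depend. The next proposition contains Theorem~\ref{thm:count}, with $\gamma_k=\gamma$.

\begin{proposition}\label{prop:count}
There are constants $0\le\gamma'<\gamma<\infty$, depending only on $k$, with the following properties.
\begin{enumerate}
\item[(a)] We have $|\cS(W,n,t)|\le n^{O(1)}e^{O(\sqrt t)}$. If $t=o(n^2)$ and $\zeta\in(0,1]$, then at most $n^{O(1)}e^{O(\sqrt{\zeta t})}$ members are within $\zeta\sqrt t$ of a model.
\item[(b)] For all $C$ and $\eps>0$ there is a $K$ such that, if $n\ge K\sqrt t$, then $|\cS(W,n,t)|\le n^{O(1)}e^{(\gamma+\eps)\sqrt t}$, and at most $n^{O(1)}e^{(\gamma'+\eps)\sqrt t}$ members are farther than $K\sqrt t$ from every progression.
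\item[(c)] If $1\ll t\ll n^2$, then $\cS([3n],n,t)$ has at least $e^{(\gamma-o(1))\sqrt t}$ members in which every element has degree at least two.
\end{enumerate}
\end{proposition}

\subsection{Proof outline}

We first show that it suffices to count the sets that differ from a model only near a few boundary points. Their deficit does not depend on the size of the model. For $k=3$, we then show that perturbations of progressions exponentially outnumber those of other models. Finally, the arithmetic regularity lemma shows that the growth rate has a limit.

\subsection{Perturbing a model}

Given a model $E$, define the \emph{margin} $\mar(x)$ to be $\deg_E(x)-|E|/r$ if $x\in E$, and $|E|/r-\deg_E(x)$ otherwise. Changing one point at a time, we see that, for all finite $F'\subseteq F$,
\begin{equation}\label{linear}
D(E\sd F)-D\big(E\sd(F\setminus F')\big)=\sum_{x\in F'}\mar(x)+O(|F||F'|).
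\end{equation}
Let $E=E(a,b)$. Put $c(x)=a$ for integers $x$ and, if $k=3$, put $c(x)=b$ for half-integers $x$. For $w\ge1$, let $\partial_w$ be the set of $x$ for which $c(x)$ is defined and $\big||x|-c(x)\big|\le w$.

\begin{lemma}\label{lem:margin}
If $c(x)$ is defined, then $\mar(x)\ge\frac1r\min\{\big||x|-c(x)\big|,a\}-O(1)$. If $k=3$ and $4x$ is an odd integer, then $\mar(x)\ge\max\{a-b,\min\{|x|,a\}\}-O(1)$. All other points have margin $|E|/r$. Moreover, if $b=0$, then $\mar(x)=O(w)$ for $x\in\partial_w\setminus E$.
\end{lemma}

\begin{proof}
Assume that $x\ge0$; all counts below are up to $O(1)$. Let $k\ge4$. A $k$-AP with $k-1$ integer terms has two consecutive integer terms, so non-integers have degree zero. An integer $x\le a$ is an end term of $2a/r$ $k$-APs and the penultimate term of at least $(a-x)/r$. An integer $x>a$ must be the last term, with difference between $x-a$ and $(x+a)/r$. The assertions follow.

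Let $k=3$, so that $|E|/r=a+b+\frac12$. For $x\in\frac12\Z$, let $\ell(z)$ be the length of $[-c(x),c(x)]\cap[-2z-x,2z-x]$. Then
\[
\deg_E(x)=(a-x)_++(b-x)_++\tfrac12\ell(a)+\tfrac12\ell(b).
\]
The first two terms count the $3$-APs with midpoint $x$. The last two count those that end at $x$ and have an integer or a half-integer midpoint. The assertions for these $x$ follow from the values
\[
\begin{array}{l|ll}
&x\le c(x)&x>c(x)\\\hline
x\in\Z&\ell(a)=2a,\ \ell(b)\ge2b&\ell(a)=(3a-x)_+,\ \ell(b)\le2b\\
x\in\Z+\frac12&\ell(a)=\ell(b)=2b&\ell(a)\le2b,\ \ell(b)=(3b-x)_+ .
\end{array}
\]
If $4x$ is odd, then $x$ can only be the midpoint of an integer and a half-integer, so $\deg_E(x)\le\min\{2b,(a+b-2x)_+\}$. Points outside $\frac14\Z$ have degree zero.
\end{proof}

\begin{lemma}\label{lem:few}
Let $E$ be a model, let $|W|=O(|E|)$, and let $\zeta\in(0,1]$. There are at most $e^{O(\sqrt{\zeta t})}$ sets $F\subseteq W\cup E$ with $|F|\le\zeta\sqrt t$ and $\sum_{x\in F}\mar(x)\le t$.
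\end{lemma}

\begin{proof}
By Lemma~\ref{lem:margin}, all margins are at least $-O(1)$, and for $y\ge1$ only $O(y)$ points of $W\cup E$ have margin at most $y$. With $\theta=\sqrt{\zeta/t}$, the number of sets is thus at most
\[
\zeta^{-\zeta\sqrt t}e^{\theta t}\prod_{x\in W\cup E}\big(1+\zeta e^{-\theta\mar(x)}\big)\le\exp\big(\zeta\log(1/\zeta)\sqrt t+\theta t+O(\zeta/\theta)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}(a)]
We may assume that $n/\sqrt t$ is large, since otherwise $2^{|W|}=e^{O(\sqrt t)}$. By Theorem~\ref{thm:stability}, each member has the form $E\sd F$ with $E$ a model and $|F|=O(\sqrt t)$. For any such representation, $F$ has total margin $O(t)$ by \eqref{linear}. The model is determined by $a$, $b$, two of its points in $W$, and their positions in it, so there are $n^{O(1)}$ choices. Both bounds now follow from Lemma~\ref{lem:few}.
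\end{proof}

\subsection{Plain and split sets}

Let $S=E(a,b)\sd F$ with $F\subseteq\partial_w$. We call $S$ \emph{plain} if $b=0$, $r\mid a$, and $a\ge10kw$. We call it \emph{split} if $k=3$ and $\min\{b,a-b\}\ge30w$. Write $A$ and $B$ for the sets of integers and of half-integers in $S$. In both cases, $A$ contains every integer lying between two points of $B$.

For $k=3$, the end terms of a $3$-AP in $S$ lie both in $A$ or both in $B$. Put $V(u)=\frac12|A\setminus(2u-A)|$. Then $A_3(S)=A_3(A)+\sum_{u\in B}(|A|/2-V(u))+\binom{|B|}2-T(B)$, which rearranges to
\begin{equation}\label{AB}
D(S)=D(A)+\sum_{u\in B}V(u)-\frac{|B|^2}4+T(B).
\end{equation}

Suppose that $S$ is plain, and describe $F$ by the positions of its points relative to $-a$, $0$, and $a$. Each $k$-AP counted by $T(A)$ has a missing inner term within $w$ of $\pm a$, and hence difference at most $2w$. So it sees only one end of $A$. Thus no term of \eqref{classes} or \eqref{AB} depends on $a$, and neither does $D(S)$. Let $\Pl(w,t)$ be the number of choices of $F$ for which $D(S)\le t$, and define
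\[
\gamma=\sup_{K}\,\limsup_{t\to\infty}\frac{\log\Pl(K\sqrt t,t)}{\sqrt t}.
\]
Proposition~\ref{prop:count}(a), applied to plain sets with $a=\Theta(t)$, gives $\gamma<\infty$. By \eqref{linear} and Lemma~\ref{lem:margin}, every $F\subseteq\partial_w\setminus E(a,0)$ yields deficit $O(w^2)$, so $\gamma>0$.

To describe split sets, let $k=3$. A \emph{layer} is a set $Y$ obtained from $\Z_{\ge0}$ by deleting finitely many elements and adding equally many negative integers. An \emph{inversion} is a pair $i<j$ with $i\in Y$ and $j\notin Y$. Let $\iota(Y)$ count all inversions, let $\iota_2(Y)$ count those with $j-i$ even, and let $\xi(Y)$ count those with $(i+j)/2\in Y$. Put $H=\iota/2+\xi$.

If $\iota_2>0$, then some element can be moved two steps to the right into a vacant position, which lowers $\iota_2$ by one and $\iota$ by two. Hence $\iota_2\le\iota/2$. An inversion $(i,j)$ begins a $3$-AP counted by $T(Y)$ unless $2j-i\notin Y$, which happens $\iota_2-\xi$ times. Hence
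\begin{equation}\label{TH}
T(Y)=\iota(Y)-\iota_2(Y)+\xi(Y)\ge H(Y).
\end{equation}

\begin{lemma}\label{lem:layers}
Let $Y$ and $Y'$ be layers that agree with $\Z_{\ge0}$ outside $[-w,w]$. Let $A=(\alpha+Y)\cap(\alpha'-Y')$, where $\alpha,\alpha'\in\Z$ and $\alpha'-\alpha\ge20w$, and let $c=(\alpha+\alpha')/2$. There is a function $e\ge0$ on $\frac12\Z$, supported in $[c-w,c+w]$, such that:
\begin{enumerate}
\item[(i)] $V(u)=|u-c|+e(u)$ for all half-integers $u\in(\alpha+w,\alpha'-w)$;
\item[(ii)] $D(A)+\sum_{u\notin\Z}e(u)=(\iota+\xi)(Y)+(\iota+\xi)(Y')-\frac14\one[c\in\Z]$;
\item[(iii)] if $c\in\Z$ and $\sum_{i\text{ even}}(\one_Y(i)-\one_{Y'}(i))=0$, then $D(A)\le H(Y)+H(Y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e(u)$ count the pairs $(i,j)$ with $(\alpha+i)+(\alpha'-j)=2u$ such that either $i\le j$, $i\in Y$, $j\notin Y'$, or $j<i$, $j\in Y'$, $i\notin Y$.

The point $c$ is the median of $A$. For $u\le c$, the number of pairs in $A$ with midpoint $u$ is the number of elements $x<u$ of $A$, less the number of those with $2u-x\notin A$. Exactly $e(u)$ of these failures have $2u-x$ at the right end of $A$. Failures with $2u-x$ at the left end require $u<\alpha+w$, and their total over $u\in A$ is $\xi(Y)$. The case $u>c$ is symmetric. This proves (i). Since $\sum_{i=1}^{n}\min\{i-1,n-i\}=\tau(n)+\frac14\one[n\text{ odd}]$, it also gives
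\[
D(A)=\xi(Y)+\xi(Y')+\sum_{u\in\Z}e(u)-\tfrac14\one[c\in\Z].
\]
Put $z=\one_Y-\one_{Y'}$, so that $\sum_iz_i=0$. Expanding the definitions,
\[
\sum_ue(u)-\iota(Y)-\iota(Y')=\sum_{i<j}z_iz_j+|Y\setminus Y'|=\frac12\Big(\sum_iz_i\Big)^2=0,
\]
which proves (ii). In (iii), $u\in\Z$ means that $i\equiv j\pmod2$. The same computation within each parity class gives $\sum_{u\in\Z}e(u)=\iota_2(Y)+\iota_2(Y')$, and $\iota_2+\xi\le H$.
\end{proof}

In a split set, $A=(\alpha+Y)\cap(\alpha'-Y')$ and $B=(\beta+Z)\cap(\beta'-Z')$ for four layers that agree with $\Z_{\ge0}$ outside $[-3w,3w]$. Let $\sigma=(\beta+\beta')/2-c$ be the offset between the two centres. Comparing $B$ with the half-integers of $[\beta,\beta']$ gives
\[
\sum_{u\in B}|u-c|=\frac{|B|^2}4+\sigma^2-\frac14\one[c\notin\Z]+\iota(Z)+\iota(Z').
\]
Moreover, $T(B)=T(Z)+T(Z')$, and $B$ contains every half-integer in the support of $e$. So \eqref{AB} and Lemma~\ref{lem:layers} yield
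\begin{equation}\label{split}
D(S)=(\iota+\xi)(Y)+(\iota+\xi)(Y')+(\iota+T)(Z)+(\iota+T)(Z')+\sigma^2-\tfrac14 .
\end{equation}
Let $\Spl(t)$ count the quadruples of layers for which the first four terms sum to at most $t+\frac14$, and let $\gamma'=\limsup t^{-1/2}\log\Spl(t)$. For $k\ge4$, set $\Spl(t)=\gamma'=0$.

\begin{lemma}\label{lem:reduce}
Let $k\ge3$, let $K$ be sufficiently large in terms of $C$ and $\eps>0$, and let $n\ge K^3\sqrt t$. At most $n^{O(1)}e^{\eps\sqrt t}\Pl(K^2\sqrt t,t)$ members of $\cS(W,n,t)$ are within $100K\sqrt t$ of a progression, and at most $n^{O(1)}e^{\eps\sqrt t}\Spl(t)$ are not.
\end{lemma}

\begin{proof}
We write a member $S$ as $E(a,b)\sd F$ after applying one of $n^{O(1)}$ affine maps. For a member of the first kind, take $w=K^2\sqrt t$, $b=0$, $r\mid a$, and $|F|=O(K\sqrt t)$. For one of the second kind, take $w=K\sqrt t$ and the model given by Theorem~\ref{thm:stability}. This model is farther than $60w$ from every progression, so $k=3$ and $\min\{b,a-b\}\ge30w$.

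In both cases $|F|=O(w/K)$, and every point of $F'=F\setminus\partial_w$ has margin at least $w/(2r)$ by Lemma~\ref{lem:margin}. The set $S'=S\sd F'$ is plain in the first case and split in the second, and \eqref{linear} gives $D(S)-D(S')\ge\frac12\sum_{x\in F'}\mar(x)$. So $D(S')\le t$, which leaves $n^{O(1)}\Pl(w,t)$ or $n^{O(1)}\Spl(t)$ choices for $S'$. Also, $F'$ has total margin $O(t)$ and hence size $O(\sqrt t/K)$. By Lemma~\ref{lem:few}, there are at most $e^{\eps\sqrt t}$ choices for $F'$.
\end{proof}

\subsection{Split sets are rare}

\begin{lemma}\label{lem:select}
We have $\gamma'<\gamma$.
\end{lemma}

\begin{proof}
We may assume that $k=3$. Recording, for each element of a layer, the number of larger non-elements identifies the layers with $j$ inversions with the partitions of $j$. By the Hardy--Ramanujan formula, there are $\exp((1+o(1))\sqrt{c_0j})$ of them, where $c_0=2\pi^2/3$. Define $\kappa$ by
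\[
\limsup_{t\to\infty}\,t^{-1/2}\log|\{Y:H(Y)\le t\}|=\sqrt{c_0/\kappa}.
\]
Since $H\ge\iota/2$, we have $\kappa\ge\frac12$. The involution $Y^*=\{-1-j:j\notin Y\}$ preserves $\iota$, and $\xi(Y)+\xi(Y^*)=\iota_2(Y)\le\iota(Y)/2$. So at least half of the layers with $j$ inversions have $H\le3j/4$, and $\kappa\le\frac34$.

\emph{An upper bound on $\gamma'$.} If $H+x\iota\le t$ with $x>0$, then $H\le\kappa t/(\kappa+x)$ or $\iota\le t/(\kappa+x)$. So at most $\exp\big((1+o(1))\sqrt{c_0t/(\kappa+x)}\big)$ layers have this property. In \eqref{split}, $\iota+\xi=H+\iota/2$, and $\iota+T\ge H+\iota$ by \eqref{TH}. Summing over the ways of sharing $t$ among the four layers and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{gprime}
\frac{\gamma'^2}{c_0}\le\frac2{\kappa+1/2}+\frac2{\kappa+1}\le\frac2\kappa\Big(\frac35+\frac37\Big)=\frac2\kappa\cdot\frac{36}{35}.
\end{equation}

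\emph{A lower bound on $\gamma$.} Let $t\to\infty$ along a sequence that attains the limit superior defining $\kappa$. A layer with $H\le t$ differs from $\Z_{\ge0}$ in $O(\sqrt t)$ points, all in $[-2t,2t]$. By the pigeonhole principle, $\exp((2+o(1))\sqrt{c_0t/\kappa})$ pairs of such layers satisfy the condition in Lemma~\ref{lem:layers}(iii). For each pair, form $A$ with $\alpha'=-\alpha=\lceil100t\rceil$. Then $D(A)\le2t$ and $D(A)+\sum_{u\notin\Z}e(u)\le4t$.

Fix $v>0$ and $\rho\in(0,1)$, and let $\ell=\lfloor v\sqrt t\rfloor$. Let $B$ be a $\rho$-random set of half-integers in $[-\ell,\ell]$. As $T(B)$ is at most the number of pairs in $B$ at even distance, $\E T(B)\le\rho^2\ell^2\le\E|B|^2/4$. So \eqref{AB} and Lemma~\ref{lem:layers}(i) give
\[
\E D(A\cup B)\le D(A)+\rho\sum_{u\notin\Z}e(u)+\rho\ell^2\le(2+2\rho+\rho v^2)t .
\]
By Markov's inequality, the deficit is at most $1+\eps$ times this bound with probability bounded away from zero. Also $|B|=(2\rho+o(1))\ell$ with probability $1-o(1)$. So there are $\exp((2h(\rho)+o(1))\ell)$ suitable sets $B$ for each $A$.

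All these sets $A\cup B$ have size $\Theta(t)$, lie in a fixed set of size $O(t)$, and are within $O_v(\sqrt t)$ of a progression. Applying the first bound of Lemma~\ref{lem:reduce} and letting $\eps\to0$, we obtain
\[
\gamma\sqrt{2+2\rho+\rho v^2}\ge2\sqrt{c_0/\kappa}+2vh(\rho).
\]
Optimise over $v$ and take $\rho=1/20$, for which $h(\rho)>0.198$. This gives
\begin{equation}\label{glower}
\frac{\gamma^2}{c_0}\ge\frac2{\kappa(1+\rho)}+\frac{6h(\rho)^2}{\pi^2\rho}\ge\frac2\kappa\cdot\frac{20}{21}+0.47 .
\end{equation}
Since $\frac2\kappa\big(\frac{36}{35}-\frac{20}{21}\big)\le\frac{32}{105}<0.47$, the lemma follows from \eqref{gprime} and \eqref{glower}.
\end{proof}

\subsection{Changing the scale}

To replace the limit superior in the definition of $\gamma$ by a limit, we move from one scale to all larger ones. Croot~\cite{Cr} and Candela and Sisask~\cite{CS} used this strategy to prove the convergence of extremal densities. Here we must also keep track of entropy.

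\begin{lemma}\label{lem:transfer}
Let $\eps>0$, let $M$ be sufficiently large in terms of $k$ and $\eps$, and let $M'\ge M$. Every nonempty family $\cS$ of subsets of $[M]$ has a member $S$ such that at least $|\cS|^{M'/M}e^{-\eps M'}$ sets $S'\subseteq[M']$ satisfy
\[
\Big|\frac{|S'|}{M'}-\frac{|S|}M\Big|\le\eps\qquad\text{and}\qquad\Big|\frac{A_k(S')}{M'^2}-\frac{A_k(S)}{M^2}\Big|\le\eps .
\]
\end{lemma}

\begin{proof}
We prove this with $O(\eps)$ in place of $\eps$. The \emph{statistics} of $f\colon[M]\to[0,1]$ are its mean and $M^{-2}\sum_P\prod_{x\in P}f(x)$, where $P$ ranges over the $k$-APs in $[M]$. Both are Lipschitz in the normalised $L^2$ norm and, by the generalised von Neumann theorem, in the Gowers norm $U^r[M]$; see~\cite{GT} for the terminology used in this proof.

Let $J\subseteq[M]$ be $\eps$-random. For each $S$, only degenerate cubes contribute to $\E\|\one_S-\eps^{-1}\one_{S\cap J}\|_{U^r}^{2^r}$, which is therefore $O_\eps(1/M)$. So for some $J$ with $|J|\le2\eps M$, this norm is $o(1)$ for at least half of all $S\in\cS$. At least $2^{-2\eps M-1}|\cS|$ of these sets have the same intersection with $J$. Let $S$ be one of them and let $f$ be the average of their indicator functions. Then $\|f-\one_S\|_{U^r}=o(1)$, and the subadditivity of entropy gives $\sum_xh(f(x))\ge\log|\cS|-O(\eps M)$.

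Let $\tilde h$ be a smooth concave function within $\eps$ of $h$ on $[0,1]$. Apply the arithmetic regularity lemma~\cite[Theorem~1.2]{GT} with a small $\eta=\eta(\eps)$ and a rapidly growing function $\mathcal F$. It gives $Q=O_{\eta,\mathcal F}(1)$ and a decomposition $f=f_1+f_2+f_3$, where $\|f_2\|_{L^2}\le\eta$, $\|f_3\|_{U^r}\le1/\mathcal F(Q)$, the functions $f_1$ and $f_1+f_2$ take values in $[0,1]$, and
\[
f_1(x)=F\big(g(x)\Gamma,\ x\bmod q,\ x/M\big)
\]
is an $(\mathcal F(Q),M)$-irrational virtual nilsequence of degree at most $r-1$ and complexity at most $Q$. By truncating $F$, we may assume that it takes values in $[0,1]$. The statistics of $f_1$ are within $\eps$ of those of $f$.

By concavity, $\tilde h(f)\le\tilde h(f_1)+\tilde h'(f_1)(f_2+f_3)$. The function $\tilde h'(f_1)$ is a nilsequence of degree at most $r-1$ and complexity $O_{Q,\eps}(1)$, because $x\bmod q$ and $x/M$ can be read off the point $(x/q,x/2M)$ of the torus. A bounded function that correlates with such a nilsequence has $U^r$ norm bounded below in terms of the correlation and the complexity~\cite[Proposition~1.4]{GTZ}. So, for suitable $\eta$ and $\mathcal F$, the mean of $\tilde h(f_1)$ is at least that of $\tilde h(f)$ minus $\eps$.

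Define $f'(x)=F(g(x)\Gamma,x\bmod q,x/M')$ on $[M']$. Irrationality consists of lower bounds of the form $\mathcal F(Q)/M^i$ on characters of the Taylor coefficients of $g$ \cite[Appendix~A]{GT}, so $g$ is also $(\mathcal F(Q),M')$-irrational. We can therefore use the counting lemma~\cite[Theorem~1.11]{GT}, which covers translation-invariant patterns, at both scales $\tilde M\in\{M,M'\}$. It concerns the sum of a Lipschitz function of $(g(x+id)\Gamma)_{i=0}^r$ over the points $(x,d)$ of a coset of $q\Z^2$ in a convex set $\Omega\subseteq[-\tilde M,\tilde M]^2$. This sum equals $q^{-2}\operatorname{vol}(\Omega)$ times an integral that does not depend on $\tilde M$, up to an error that is $o(\tilde M^2)$ as $\mathcal F(Q),\tilde M\to\infty$ with the complexity fixed. Split the range of $(x,d)$ into cosets and into small regions on which $(x,d)/\tilde M$ is nearly constant. We find that $f'$ and $f_1$ have the same statistics, and $\tilde h(f')$ and $\tilde h(f_1)$ the same mean, up to $\eps$.

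Finally, put each $x\in[M']$ in $S'$ independently with probability $f'(x)$. The size of $S'$ has variance $O(M')$, and $A_k(S')$ has variance $O(M'^3)$. The logarithm of the probability of the outcome has mean $-\sum_xh(f'(x))$ and variance $O(M')$. By Chebyshev's inequality, at least $\exp(\sum_xh(f'(x))-\eps M')$ outcomes have the required statistics.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}

Part (a) was proved above. Part (b) follows from Lemmas~\ref{lem:reduce} and~\ref{lem:select} and the definitions of $\gamma$ and $\gamma'$.

For (c), fix a small $\eps>0$ and take $K$ from Lemma~\ref{lem:reduce} with $C=3$. There are $K_0$ and arbitrarily large $t_1$ with $\Pl(K_0\sqrt{t_1},t_1)\ge e^{(\gamma-\eps)\sqrt{t_1}}$. Realise these plain sets with $a=K_1\sqrt{t_1}+O(1)$, where the constant $K_1$ is much larger than $K^3$ and $K_0$. After doubling and translating, they are subsets of $[M]$ of size at least $0.39M$, where $M=5a$.

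Given a large $t$, apply Lemma~\ref{lem:transfer} with $M'=\lfloor(1-\eps)M\sqrt{t/t_1}\rfloor$ and an error much smaller than $\eps/K_1^2$. We obtain $e^{(\gamma-O(\eps))\sqrt t}$ subsets of $[M']$ with size at least $M'/3$ and deficit at most $t$. By Lemma~\ref{lem:reduce}, their number is at most $t^{O(1)}e^{\eps\sqrt t}(\Pl(K^2\sqrt t,t)+\Spl(t))$. As $\gamma'<\gamma$ and $\eps$ is small,
\[
\Pl(K^2\sqrt t,t)\ge e^{(\gamma-O(\eps))\sqrt t}\qquad\text{for all large }t.
\]

Now let $1\ll t\ll n^2$ and $w=K^2\sqrt t$. For each $F$ counted here, choose $a$ so that the plain set has size in $(n-2r,n]$, and complete it to size $n$ with the first few integers beyond $a+w$. By \eqref{linear} and Lemma~\ref{lem:margin}, the result has deficit at most $t+O(w)$, and all its elements have degree at least $n/r-O(w)$. There are $O(w)$ possible values of $a$, so each set arises $O(w)$ times. The map $x\mapsto2x+\lfloor3n/2\rfloor$ sends these sets into $[3n]$. Replacing $t$ by $(1-\eps)t$ and letting $\eps\to0$ proves (c).\qed

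\section{The upper tail}\label{sec:tail}

From now on we assume \eqref{range}. We shall use that $1\ll L\ll m$ and that
\[
\delta\mu=\tau(m)+O(m),\quad\log N=\tfrac k2L+\log m+O(1),\quad\log m=\log L+o(m/L),\quad Np^{k-1}=O(mp^{1/2}).
\]
Let $\overline S$ be the union of all $k$-APs with at least two terms in $S$. If $S$ lies in a progression of length $\ell$, then $\overline S$ lies in one of length $O(\ell)$. Call a $k$-AP $B$ \emph{close} to $S$ if $B$ meets $\overline S$ or $\overline B$ meets $S$. Only $O((|S|+|\overline S|)N)$ $k$-APs in $[N]$ are close to $S$. If $B$ is not close, then it is disjoint from $S$, and it is the only $k$-AP in $S\cup B$ that meets $B$.

\subsection{Estimating $\Xi$}

Let $s_0=m+O(1)$ solve $\tau(s_0)=\delta\mu$. At $s=s_0-x\in[r,s_0]$, we have $\delta\mu-\tau(s)=x(2s_0-x-r)/(2r)$. So the function minimised in \eqref{Xi} equals $s_0L-xL+\Theta(x^2)$, and the last term is $(1+o(1))\delta x^2/r$ when $x=o(m)$. Hence the minimum is attained at some $s_*=m-(1+o(1))rL/(2\delta)$, and
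\[
\Xi=mL-(1+o(1))\frac{rL^2}{4\delta}.
\]
Thus the second assertion of Theorem~\ref{thm:rate} implies the first. Put $y_*=\delta\mu-\tau(s_*)$ and $\lambda_*=\log(1+y_*/\mu)$. Since $s_*$ is a stationary point,
\begin{equation}\label{lambda}
\lambda_*=L/\tau'(s_*)=(1+o(1))\,rL/m .
\end{equation}
With $c_k=\gamma^2/(4r)$, it remains to show that
\begin{equation}\label{goal}
\log\Pr(\UT)=-\Xi+2\log N+\frac{\gamma^2}{4\lambda_*}+o(m/L)+O(\log m).
\end{equation}

\subsection{The lower bound}

Suppose that every element of $S\subseteq[N]$ has degree at least two in $S$. Let $\mathcal A(S,j)$ be the event that $S\subseteq R$, that exactly $j$ $k$-APs of $R$ are not contained in $S$, and that these are disjoint from $S$ and from each other. On this event, $S$ is the set of elements of $R$ of degree at least two. So the events $\mathcal A(S,j)$ are pairwise disjoint.

\begin{lemma}\label{lem:poisson}
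If $m<L^4$, $|S|\le2m$, and $j\le m^3$, then $\Pr(\mathcal A(S,j))=(1+o(1))\,p^{|S|}e^{-\mu}\mu^j/j!$.
\end{lemma}

\begin{proof}
Here $m=p^{-o(1)}=N^{o(1)}$. Choosing the $j$ progressions one by one, each not close to the union of $S$ and the earlier ones, shows that there are $(1+o(1))A_k([N])^j/j!$ possible families. Let $U$ be the union of $S$ and one such family, and condition on $U\subseteq R$. By Harris's inequality, the probability that no further $k$-AP appears is at least $\exp(-\mu-O(\mu p^k+|U|Np^{k-1}+|U|^2p))$. By Janson's inequality, applied to the $k$-APs disjoint from $U$, it is at most $\exp(-\mu+O(|U|Np^k+N^3p^{2k-1}+N^2p^{k+1}))$; see~\cite[Section~2.2]{JLR} for both inequalities. All the error terms are $o(1)$.
\end{proof}

Let $t=(\gamma/2\lambda_*)^2=\Theta(m^2/L^2)$, so that $\gamma\sqrt t-\lambda_*t=\gamma^2/(4\lambda_*)$.

Suppose first that $m<L^4$. Let $n\ge r$ be least with $z:=\tau(n)-\tau(s_*)-t\ge0$; then $z=O(m)$. Each set in Proposition~\ref{prop:count}(c) has $\Omega(N^2/m)$ affine images in $[N]$, and each image comes from $O(m^2)$ of these sets. This gives at least $N^2m^{-O(1)}e^{(\gamma-o(1))\sqrt t}$ sets $S$. For each of them, $\mathcal A(S,j)\subseteq\UT$ when $j=\lceil\mu+y_*-z\rceil$. By Stirling's formula and Taylor's theorem,
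\[
-\log(e^{-\mu}\mu^j/j!)=\mu\Po(y_*/\mu)-\lambda_*z+O(\log m).
\]
The convexity of $\tau$ and \eqref{lambda} give $nL\le s_*L+\lambda_*(t+z)$. By Lemma~\ref{lem:poisson}, each of these disjoint events has probability at least $\exp(-\Xi-\lambda_*t-O(\log m))$. The lower bound in \eqref{goal} follows.

Now let $m\ge L^4$, so that $L^2$ and $\log N$ are $o(m/L)$. Fix $\eps>0$ and let $n\ge r$ be least with $\tau(n)\ge\delta\mu+(1+\eps)t$. Then $nL=mL+(1+\eps)\lambda_*t+o(m/L)$. By Proposition~\ref{prop:count}(c), the probability that $R\cap[3n]\in\cS([3n],n,t)$ is at least $p^n(1-p)^{3n}e^{(\gamma-o(1))\sqrt t}$, and $np=o(m/L)$. The independent variable $A_k(R\setminus[3n])$ has mean $\mu-O(mNp^k)=\mu-o(t)$ and variance $O(m^2+m^3p^{1/2})=o(t^2)$. So it exceeds $\mu-\eps t$ with probability $1-o(1)$. These two events together imply $\UT$, and letting $\eps\to0$ gives the lower bound again.

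\subsection{The upper bound}

Fix a small $\eps>0$. Consider the models $E$ with $|E|\le2m$ that have at least two points in $[N]$; there are $N^2m^{O(1)}$ of them. For each, let $W=W_E=\overline E\cap[N]$, so that $|W|=O(m)$. Let $\cG_E$ be the event that $\big||R\cap W|-m\big|\le\eps m$ and $\deg_R(x)\le\eps m$ for all $x\in[N]\setminus W$.

\begin{lemma}\label{lem:coarse}
Conditionally on $\UT$, some $\cG_E$ holds with probability $1-o(1)$.
\end{lemma}

\begin{proof}
We use~\cite[Theorem~3.1 and Proposition~4.2]{HMS}; the hypotheses of that theorem are verified in the proof of~\cite[Proposition~4.1]{HMS}. They show that, for every $\eta'>0$ and large $N$, with conditional probability at least $1-\eta'$, the set $R$ contains some $I$ with $|I|\le(1+\eta')m$ and $\E[X\mid I\subseteq R]\ge(1+\delta-\eta')\mu$. This expectation is at most $\mu+A_k(I)+O(mNp^{k-1}+m^2p)$. Hence $D(I)=O(\eta'm^2)$ and $|I|\ge(1-O(\eta'))m$.

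Let $\eta=\eps/(4k^3)$. By Theorem~\ref{thm:stability}, with conditional probability $1-o(1)$, some model satisfies $|E|\le(1+\eta)m$ and $|E\cap R|\ge(1-\eta)m$. For a given $E$, this event has unconditional probability at most $4^mp^{(1-\eta)m}$. If it holds and $\cG_E$ fails, then $|R\cap W\setminus E|\ge\eps m/2$, or $\deg_{R\cup E}(x)>\eps m$ for some $x\in[N]\setminus W$. Both events depend only on $R\setminus E$, and the first has probability at most $2^{|W|}p^{\eps m/2}$.

For the second, a $k$-AP through $x\notin W$ has at most one term in $E$, so $\E\deg_{R\cup E}(x)=O(Np^{k-1}+mp)=O(mp^{1/2})$. Among any $\eps m$ $k$-APs through $x$, some $j=\lceil\eps m/k^3\rceil$ meet pairwise only in $x$. So the probability is at most $N\cdot O(mp^{1/2})^j/j!\le e^{O(m)}p^{2\eta m}$. Summing over $E$ gives a total of at most $e^{O(m)}p^{(1+\eta)m}$, which is $o(\Pr(\UT))$ by \eqref{first}.
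\end{proof}

Fix $E$ and $S\subseteq W$ with $\big||S|-m\big|\le\eps m$. We bound the contribution of $Y=R\setminus W$ by an exponential moment truncated to low degrees; a related truncation appears in~\cite{HMS2}. Put $G(Y)=A_k(S\cup Y)-A_k(S)$. Let $\mathcal D$ be the family of sets $Y$ with $\deg_{S\cup Y}(x)\le\eps m$ for all $x\in[N]\setminus W$. It is closed under taking subsets, and we may assume that it is nonempty. Let $M(\lambda)=\E[e^{\lambda G(Y)}\one_{\mathcal D}(Y)]$, and let $\Pr_\lambda$ be the law of $Y$ reweighted by $e^{\lambda G}\one_{\mathcal D}/M(\lambda)$. Put $q=2p^{1-2r\eps}$. Since $\eps$ is small,
\begin{equation}\label{q}
Nq^{k-1}+mq=O(mp^{1/3})\qquad\text{and}\qquad N^2q^k=O(m^2p^{-1/6}).
\end{equation}

\begin{lemma}\label{lem:tilt}
Let $0\le\lambda\le2rL/m$. Then $\Pr_\lambda$ is stochastically dominated by the law of a $q$-random set, and $\log M(\lambda)\le\mu(e^\lambda-1)+o(m/L)$, uniformly in $E$ and $S$.
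\end{lemma}

\begin{proof}
For $B\subseteq Y\in\mathcal D$, we have
\begin{equation}\label{ratio}
\Pr_\lambda(Y)=\Pr_\lambda(Y\setminus B)\Big(\frac p{1-p}\Big)^{|B|}e^{\lambda(G(Y)-G(Y\setminus B))}.
\end{equation}
Taking $|B|=1$ shows that each point is present with probability at most $2pe^{\lambda\eps m}\le q$, conditionally on all the others. This proves the domination.

We have $M(0)\le1$ and $(\log M)'=\E_\lambda G$. By domination and \eqref{q}, the $k$-APs close to $S$ contribute $O(mNq^{k-1}+m^2q)=O(m^2p^{1/3})$ to $\E_\lambda G$. Let $B\subseteq[N]\setminus W$ be a $k$-AP that is not close to $S$, and let $U$ count the other $k$-APs in $S\cup B\cup Y$ that meet $B$. Each of them has a term outside $S\cup B$, and shares such a term with only $O(1)$ others. So, for a $q$-random $Y$, the variable $U$ has mean $O(Nq^{k-1}+mq)$ and splits into $O(1)$ sums of independent indicators. As $U$ is increasing, H\"older's inequality gives $\E_\lambda e^{\lambda U}\le\exp(O(\lambda mp^{1/3}))$. By \eqref{ratio},
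\[
\Pr_\lambda(B\subseteq Y)\le\Big(\frac p{1-p}\Big)^k\E_\lambda e^{\lambda(1+U)}\le p^ke^\lambda\big(1+O(Lp^{1/3})\big).
\]
Hence $\E_\lambda G\le\mu e^\lambda+O(m^2Lp^{1/3})$. Integrating gives the bound, as $mL^2p^{1/3}=o(m/L)$.
\end{proof}

Let $g(s,\lambda)=sL+\lambda(\delta\mu-\tau(s))-\mu(e^\lambda-1-\lambda)$. By Lemma~\ref{lem:tilt} and Markov's inequality, for every event $\mathcal B$ determined by $Y$,
\begin{equation}\label{chernoff}
\Pr\big(\UT\cap\cG_E\cap\{R\cap W=S\}\cap\mathcal B\big)\le\exp\big(-g(|S|,\lambda)-\lambda D(S)+o(m/L)\big)\,\Pr_\lambda(\mathcal B).
\end{equation}
Write $|S|=s_*-x$, so that $|x|\le2\eps m$. Expanding and using \eqref{lambda}, we obtain
\begin{equation}\label{expand}
g(s_*-x,\lambda_*+\theta)=\Xi-\frac{\lambda_*x^2}{2r}+\theta x\,\frac{2s_*-x-r}{2r}-\mu e^{\lambda_*}(e^\theta-1-\theta).
\end{equation}
Choose $\theta=\lambda_*x/m$. The third term is then at least $3\lambda_*x^2/(4r)$, and the last is $O(\lambda_*^2x^2)$. So $g\ge\Xi$, while $\lambda_*+\theta\ge\lambda_0:=(1-2\eps)\lambda_*$. Consequently, for every family $\cS$ of sets,
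\begin{equation}\label{master}
\Pr\big(\UT\cap\cG_E\text{ and }R\cap W_E\in\cS\text{ for some }E\big)\le N^2m^{O(1)}e^{-\Xi+o(m/L)}\max_{E,n,t}|\cS\cap\cS(W_E,n,t)|\,e^{-\lambda_0t},
\end{equation}
where $|n-m|\le\eps m$ and $t$ ranges over the values of $\max\{1,\lceil D(S)\rceil\}$ for $S\in\cS$.

Let $t_0=K(m/L)(m/L+\log m)=o(m^2)$, with $K$ a large constant. For $t>t_0$, Proposition~\ref{prop:count}(a) bounds the maximand by $m^{O(1)}e^{-\lambda_0t_0/2}$, so these $t$ contribute $o(\Pr(\UT))$ by the lower bound. For $t\le t_0$, part (b) bounds it by $m^{O(1)}\exp((\gamma+\eps)^2/(4\lambda_0))$. Together with Lemma~\ref{lem:coarse}, and as $\eps$ is arbitrary, this proves \eqref{goal} and Theorem~\ref{thm:rate}.\qed

\subsection{Proof of Theorem~\ref{thm:structure}}

Condition on $\UT$. By Lemma~\ref{lem:coarse} and the last paragraph, with probability $1-o(1)$ some $\cG_E$ holds and $S=R\cap W_E$ has $D(S)\le t_0$. Choosing instead $\theta=\pm\lambda_*/2$ in \eqref{expand}, with the sign of $x$, gives $g\ge\Xi+|x|L/3-O(L^2)$. Also $\sum_Se^{-\lambda_*D(S)/2}\le m^{O(1)}e^{O(m/L)}$ for each $E$, by Proposition~\ref{prop:count}(a). Comparing \eqref{chernoff} with \eqref{goal}, we may thus further assume that
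\begin{equation}\label{size}
\big||S|-m\big|=O(L+m/L^2).
\end{equation}

\emph{Part (i) and the upper bound in (ii).} Since $\sqrt{t_0}=O(m/L+L)$, Theorem~\ref{thm:stability} and \eqref{size} give (i), and the upper bound in (ii) for $k\ge4$. If $k=3$ and $m\gg\log N\log\log N$, then $\log m=o(m/L)$. Apply \eqref{master} to the sets with deficit at most $t_0$ that are farther than $K'\sqrt{t_0}$ from every progression, where $K'$ is the constant of Proposition~\ref{prop:count}(b). The maximum is at most $m^{O(1)}\exp((\gamma'+\eps)^2/(4\lambda_0))$. As $\gamma'<\gamma$, the resulting bound is $o(\Pr(\UT))$ for small $\eps$.

\emph{The lower bound in (ii).} Let $\eta>0$ be small and let $K_1$ be large in terms of $\eta$. If $m\le K_1L^2$, then the unconditional probability that $\miss(R)\le z$ is at most $N^2m^{O(1)}m^zp^{m-z}\le\exp(-mL+2zL+O(L))$. By Theorem~\ref{thm:rate}, this is $o(\Pr(\UT))$ when $z$ is a small multiple of $L$, as required.

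If $m>K_1L^2$, then $\log m=o(m/L)$ and $t_0=\Theta(m^2/L^2)$. Suppose that $|P\setminus R|\le\eta m/L$ for a progression $P$ with $\lceil m\rceil$ terms. The points of $P\cap R$ have degree above $\eps m$, so they lie in $S$. By \eqref{size}, $|S\sd P|\le3\eta m/L$. Proposition~\ref{prop:count}(a) leaves only $m^{O(1)}e^{O(\sqrt\eta\,m/L)}$ such sets in each $W_E$. For small $\eta$, the bound \eqref{master} is then $o(\Pr(\UT))$.

\emph{Part (iii).} Now $m/L=o(\log m)$, so $t_0=o(\log^2m)$. Every element of a set of size about $m$ and deficit at most $t_0$ has degree at least two, since otherwise deleting it would leave a deficit below $-r/8$.

Let $\mathcal B$ be the event that some $3$-AP of $S\cup Y$ that is not contained in $S$ meets $S$ or another such $3$-AP. By Lemma~\ref{lem:tilt} and \eqref{q}, $\Pr_\lambda(\mathcal B)=O(m^3p^{1/6})$. Summing \eqref{chernoff} as before shows that $\mathcal B$ has conditional probability at most $m^{O(1)}p^{1/6}+o(1)=o(1)$. The probability that $R$ contains $j=\lceil m^3\rceil$ disjoint $3$-APs is at most $\mu^j/j!=o(\Pr(\UT))$. So, with conditional probability $1-o(1)$, some $\mathcal A(S,j)$ with $j\le m^3$ holds.

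By Lemma~\ref{lem:poisson}, the conditional law of $S$ is therefore, up to $o(1)$ in total variation, proportional to
\[
\omega(S)=p^{|S|}\sum_{j}e^{-\mu}\frac{\mu^j}{j!},\qquad\text{summed over }\big((1+\delta)\mu-A_3(S)\big)_+\le j\le m^3,
\]
on the subsets of $[N]$ that satisfy \eqref{size} and $D(S)\le t_0$. For sets of a given size, $\omega$ is a nonincreasing function of the deficit. If $\miss(R)\le\eta m$ with $\eta$ small, then, as above, $S$ is within $3\eta m$ of a progression. So it suffices to show that, for each size $n$, such sets carry a proportion $O(\eta)+o(1)$ of the weight.

Let $w=\log^2m$. Each $S$ is an affine image of a set $E(a,b)\sd F$, where $F$ has size $O(\sqrt{t_0})$ and total margin $O(t_0)=o(w)$. By Lemma~\ref{lem:margin}, $F\subseteq\frac14\Z\cap[-2a,2a]$, so this set has $\Theta(N^2/m)$ affine images in $[N]$. By the same lemma, it is split unless $\min\{b,a-b\}<30w$.

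In the latter case, Lemma~\ref{lem:few} leaves $m^{o(1)}$ choices of $(a,b,F)$, and thus $o(N^2)$ sets $S$. On the other hand, by \eqref{split}, the split sets of size $n$ whose layers are all $\Z_{\ge0}$ and whose offset is $0$ or $\frac12$ have the least possible deficit. Together they have $\Omega(N^2)$ images in $[N]$. So the sets that are not images of split sets carry a proportion $o(1)$ of the weight.

Group the split sets of size $n$ by their four layers and their offset. By \eqref{split}, the weight is constant on each group. Within a group, $|B|$ determines the set up to translation, and every value $|B|\in[0.1n,0.4n]$ gives a set with the same deficit. An affine image determines $|B|$, and determines the group up to reflection. Finally, a split set has $2|B|+O(w)$ gaps of length $\frac12$ and $n-2|B|+O(w)$ gaps of length $1$. So it can be within $3\eta m$ of a progression for only $O(\eta m)$ values of $|B|$. This proves (iii).\qed

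\section{Concluding remarks}\label{sec:end}

\subsubsection*{The constant $c_k$}
Theorem~\ref{thm:count} characterises $c_k$ by a counting problem, but we have no closed formula for it. Inequality \eqref{glower} and $\kappa\le\frac34$ give $c_3>\pi^2/4$.

\subsubsection*{The transition for three-term progressions}
When $k=3$ and $m=\Theta(\log N\log\log N)$, Theorems~\ref{thm:rate} and~\ref{thm:structure}(i) apply, but we have not determined which model is planted. This would require the polynomial factors in Proposition~\ref{prop:count}.

\end{document}
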